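# A short proof of the generic trichotomy theorem for groups of finite Morley rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdges proved that a simple $K^*$-group of finite Morley rank and odd type, with Prüfer 2-rank at least three, is algebraic or has a proper 2-generated core. We give a short proof using centralizers of subtori of corank one and two in a maximal 2-torus. It needs no unipotence theory, no signalizer functor theorem, and no classification of complex reflection groups.

## 1. Introduction

A group of finite Morley rank is a *$K^*$-group* if its proper infinite definable simple sections are algebraic groups over algebraically closed fields. A *2-torus* is a divisible abelian 2-group. The group has *odd type* if a Sylow 2-subgroup $S$ is a finite extension of a 2-torus $\mathbb Z(2^\infty)^n$ with $n\ge1$, and $n$ is then its *Prüfer 2-rank*. The *2-generated core* $\Gamma_{S,2}(G)$ is the definable hull of the group generated by the normalizers $N_G(A)$, for $A\le S$ elementary abelian of rank at least two.

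**Generic Trichotomy Theorem** (Burdges [Bu2]). *Let $G$ be a simple $K^*$-group of finite Morley rank and odd type, with Prüfer 2-rank at least three. Then either $\Gamma_{S,2}(G)<G$, or $G$ is an algebraic group over an algebraically closed field of characteristic not two.*

### Previous work

For tame groups the theorem follows from work of Borovik [Bo] and Berkman–Borovik [BB1]. The proof of the general case in [Bu2] has three stages.

1. The graded unipotence theory of [Bu1] and the nilpotent signalizer functor theorem give "partial balance", a weak form of reductivity for centralizers of involutions.
2. A component analysis shows that sufficiently unipotent components exist and generate $G$.
3. Following [BB1, BBBC], the Weyl group is represented over $\mathbb C$ and over almost all prime fields, and is recognized using the Shephard–Todd classification. The Curtis–Tits theorem then identifies $G$.

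Later versions of the identification theorem [BB2, BB3] weaken the inductive hypothesis. They still assume reductivity and still use the Shephard–Todd classification. Burdges and Cherlin [BC2] extend [Bu2] to a class of $L^*$-groups; see also the survey [Ch].

### What is new

The theorem is Burdges's, and the contribution here is the proof.

* In §4 we show directly that the solvable radicals of the centralizers of subtori of corank one or two commute with the maximal 2-torus. The main step is a short maximal-intersection argument. This replaces stage 1, and its conclusion is strong enough to make stage 2 unnecessary.
* In §6 we let the Weyl group $W$ act on the $q$-torsion of a torus for a single prime $q\equiv-1\pmod{|W|}$. The resulting character is real, so $W$ is a real reflection group. This removes the Shephard–Todd classification.

The maximal-intersection method is modelled on the Alperin–Lyons proof of Baer's theorem [AL] and on finite signalizer functor theory [Go]. That theory also uses commutators to repair failures of balance. The route through root $\mathrm{SL}_2$-subgroups to the Curtis–Tits theorem is that of [BB1]. The reduction in §3 is standard [Bo, BBN].

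## 2. Standard facts and notation

Throughout, $G$ satisfies the hypotheses of the theorem, $S$ is a Sylow 2-subgroup, and $T=S^\circ$ is its maximal 2-torus. A *connected subgroup* always means a definable connected subgroup. We write $d(X)$ for the definable hull of $X$, and put $[x,t]=x^{-1}x^t$, so that $[xy,t]=[x,t]^y[y,t]$.

Call a group *semisimple* if it is a central product of finitely many (possibly zero) quasisimple algebraic groups over algebraically closed fields of characteristic not two. The fields may differ.

We use the following facts about groups of finite Morley rank.

**F1.** Connected subgroups generate a connected subgroup. If $H$ is connected, so is $[H,X]$ for any subset $X$. The derived group of a connected solvable group is nilpotent. [BN, 5.28, 5.29, 9.9]

**F2.** Maximal 2-tori are conjugate, and map onto maximal 2-tori in definable quotients. For any 2-torus $R$, the group $N(R)/C(R)$ is finite. [BN, 10.11, 6.16], [Wa, 1.5.5]

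**F3.** The quotient of a proper connected subgroup of $G$ by its connected solvable radical is semisimple [Bo, Theorem 5.12]. A perfect central extension of a semisimple group, if of finite Morley rank, is semisimple [AC]. A connected definable group of automorphisms of a quasisimple algebraic group consists of inner automorphisms [BN, 8.4].

**F4.** If a four-group $V$ acts definably on a proper connected subgroup $H$ of $G$, then $H=\langle C_H^\circ(v):1\ne v\in V\rangle$. [Bo, Theorem 5.14], [BC1, §2]

The $K^*$ hypothesis enters only through F3 and F4, both of which are also used in [Bu2]. We use textbook facts on reductive groups, real reflection groups and characters, as well as Dirichlet's theorem on primes. Finally, we need the following classical result.

**Curtis–Tits theorem** ([Ti, §13]; see also [Tim]). *Let $\hat G$ be a simply connected simple algebraic group of rank at least three over an algebraically closed field. Let $\hat G_i$ be the root $\mathrm{SL}_2$-subgroups belonging to a base of its root system, and put $\hat G_{ij}=\langle\hat G_i,\hat G_j\rangle$. Homomorphisms from the $\hat G_{ij}$ to a group which agree on the $\hat G_i$ extend to a homomorphism from $\hat G$.*

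**Notation.** The letters $\alpha,\beta$ always denote subtori of $T$ of Prüfer corank one, and $\pi$ denotes a subtorus of corank two. Since $T$ has rank at least three,

> any $\alpha$ and $\beta$, equal or not, contain a common $\pi$, and $\pi\neq1$.

For a subtorus $1\neq R\le T$ put $C_R=C_G^\circ(R)$. This is a proper subgroup of $G$. Put $C=C_T$. The maximal 2-torus $T$ is central in $C$, so $C$ is solvable by F2 and F3.

**Lemma 1.** *Let $H<G$ be a connected $T$-invariant subgroup, and let $R$ be a subtorus of $T$.*

(a) *If $N\trianglelefteq H$ is definable and $T$-invariant, then $C^\circ_{H/N}(R)=C_H^\circ(R)N/N$. In particular, $H=[H,R]\,C_H^\circ(R)$.*

(b) *$H$ is generated by the groups $C_H^\circ(\alpha)$. If $H$ centralizes $\pi$, those with $\alpha\ge\pi$ suffice.*

*Proof.* (a) Write $H_1/N=C^\circ_{H/N}(R)$. Then $H_1$ normalizes $NR$, and hence $Nd(R)$. Let $R_1\ge R$ be a maximal 2-torus of $Nd(R)$. As $d(R)$ centralizes $R_1$, every maximal 2-torus of $Nd(R)$ is $N$-conjugate to $R_1$. The Frattini argument gives $H_1=N_{H_1}(R_1)N$. By F2 and the connectedness of $H_1/N$, we get $H_1=C^\circ_{H_1}(R_1)N\le C_H^\circ(R)N$. The reverse inclusion is clear.

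(b) Use induction on the Morley rank of $H$. If $T/C_T(H)$ has Prüfer rank at most one, some $\alpha$ centralizes $H$. Otherwise $T/C_T(H)$ contains a four-group, which acts faithfully on $H$. By F4, $H$ is then generated by proper connected $T$-invariant subgroups, and induction applies.

If $H$ centralizes $\pi$ and $\alpha\not\ge\pi$, then $\alpha\pi=T$. So $C_H^\circ(\alpha)=C_H^\circ(T)$, and this generator is redundant. ∎

## 3. Reduction to a generation hypothesis

**Proposition 2.** *If the groups $C_\alpha$ do not generate $G$, then $\Gamma_{S,2}(G)<G$.*

*Proof.* For an elementary abelian 2-subgroup $A$ of rank at least two, put
$$\Gamma(A)=\langle C_G^\circ(a):1\ne a\in A\rangle .$$
If two such subgroups $A,A'$ commute, F4 applied to each $C_G^\circ(a)$ gives $\Gamma(A)\le\Gamma(A')$. By symmetry, $\Gamma(A)=\Gamma(A')$.

Let $E=\{t\in T:t^2=1\}$. By Lemma 1(b), $T\le\Gamma(E)\le\langle C_\alpha:\alpha\rangle<G$. Since $G$ is simple, $N_G(\Gamma(E))$ is a proper definable subgroup.

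Now let $A\le S$ be elementary abelian of rank at least two. It normalizes $E$, so we can choose $1\ne z\in C_E(A)$ and $a\in A\setminus\langle z\rangle$. The rank of $C_E(a)$ is at least half that of $E$, hence at least two. Consecutive terms of the sequence
$$A,\quad\langle z,a\rangle,\quad C_E(a),\quad E$$
commute. Hence $\Gamma(A)=\Gamma(E)$, and $N_G(A)\le N_G(\Gamma(E))$. ∎

**From now on we assume that the groups $C_\alpha$ generate $G$.** We must prove that $G$ is algebraic.

## 4. The radicals commute with $T$

Let $Q_R$ be the connected solvable radical of $C_R$, and put
$$U_R=[Q_R,T],\qquad B_R=Q_RC .$$
The group $B_R$ is connected and solvable, and $B_R=U_RC$ by Lemma 1(a). Our goal is to show that $U_\alpha=U_\pi=1$.

**Lemma 3.** *If $\pi\le\alpha$, then $C^\circ_{Q_\pi}(\alpha)\le Q_\alpha$ and $U_\alpha\le Q_\pi$. In particular, $B_\alpha\le B_\pi$. Moreover, $U_\pi\le\langle U_\beta:\beta\ge\pi\rangle$.*

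*Proof.* The group $C^\circ_{Q_\pi}(\alpha)$ is connected, solvable and normal in $C_\alpha$, so it lies in $Q_\alpha$.

By Lemma 1(a), the image of $C_\alpha$ in the semisimple group $C_\pi/Q_\pi$ is the connected centralizer of a 2-torus. It is therefore a central product of connected reductive algebraic groups, and its solvable normal subgroups are central. Thus $[Q_\alpha,T]\le Q_\pi$.

Finally, $C$ normalizes $X=\langle U_\beta:\beta\ge\pi\rangle$. Lemma 1(b) and the first assertion give $Q_\pi\le\langle Q_\beta:\beta\ge\pi\rangle\le XC$. Hence $U_\pi\le[XC,T]\le X$. ∎

The next lemma plays the role that the normalizer condition plays in nilpotent groups.

**Lemma 4.** *Let $T\le D<B$, where $D$ and $B$ are connected solvable subgroups of $G$. There are an $\alpha$ and a connected subgroup $E$ with $D<E\le B$ such that $[E,\pi]=[D,\pi]$ for every $\pi\le\alpha$.*

*Proof.* Put $A_0=B$, $A_1=B'$, and $A_{k+1}=[A_k,B']$ for $k\ge1$. By F1 this series reaches $1$. Choose $k$ with $A_k\not\le D$ and $A_{k+1}\le D$. By Lemma 1(b), there is an $\alpha$ with $C^\circ_{A_k}(\alpha)\not\le D$. Define $X$ by
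$$X/A_{k+1}=C^\circ_{A_k/A_{k+1}}(\alpha).$$
Since $B$ acts on $A_k/A_{k+1}$ through the abelian group $B/B'$, the connected subgroup $X$ is normal in $B$. Put $E=XD$. Then $E>D$ and $[E,\alpha]\le D$.

For $\pi\le\alpha$, Lemma 1(a) now gives $E=C_E^\circ(\pi)D$. Hence $[E,\pi]=[D,\pi]$. ∎

**Proposition 5.** *The groups $B_\alpha$ generate a solvable group.*

*Proof.* Call a connected solvable subgroup $B\ge C$ *good* if $C_B^\circ(\alpha)\le B_\alpha$ for all $\alpha$. We make two observations.

* Each $B_\pi$ is good. If $\alpha\ge\pi$, then $C^\circ_{B_\pi}(\alpha)=C^\circ_{Q_\pi}(\alpha)C\le B_\alpha$ by Lemma 3. Otherwise $\alpha\pi=T$ and $C^\circ_{B_\pi}(\alpha)=C$.
* If $B$ is good, then $C_B^\circ(\pi)\le\langle B_\alpha:\alpha\ge\pi\rangle\le B_\pi$, by Lemmas 1(b) and 3.

Each $B_\alpha$ lies in some $B_\pi$. It therefore suffices to show that there is only one maximal good subgroup.

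Suppose not. Choose distinct maximal good subgroups $M_1,M_2$ for which $D=(M_1\cap M_2)^\circ$ has the largest possible Morley rank. Then $C\le D<M_i$. Lemma 4 supplies subtori $\alpha_i$ and subgroups $D<E_i\le M_i$. Choose $\pi\le\alpha_1\cap\alpha_2$, and put
$$N=[D,\pi]=[E_1,\pi]=[E_2,\pi],\qquad Y=N^\circ_{B_\pi}(N).$$
The group $NY$ is connected and solvable. Since $N\trianglelefteq E_i$, Lemma 1(a) and the second observation give
$$E_i=N\,C^\circ_{E_i}(\pi)\le NY .$$
Applying Lemma 1(a) to $Y/(Y\cap N)\cong NY/N$, we obtain, for every $\alpha$,
$$C^\circ_{NY}(\alpha)=C^\circ_N(\alpha)\,C^\circ_Y(\alpha)\le B_\alpha .$$
The inclusion holds because $N$ and $Y$ lie in the good groups $M_1$ and $B_\pi$.

So $NY$ is good, and lies in a maximal good subgroup $M$. Now $(M\cap M_i)^\circ\ge E_i>D$ for $i=1,2$. The choice of $D$ forces $M_1=M=M_2$, a contradiction. ∎

**Proposition 6.** *$T$ centralizes every $Q_\alpha$ and every $Q_\pi$.*

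*Proof.* Let $J$ be generated by the groups $U_\alpha^h$, for all $\alpha$ and all $h\in C_\alpha$. Since $U_\alpha^h\le Q_\alpha$, Proposition 5 shows that $J$ is solvable. By Lemma 3, $J$ contains every $U_\pi$. As $G$ is simple, it suffices to prove that each $C_\beta$ normalizes $J$.

Clearly $C$ normalizes $J$. Since $C_\beta=[C_\beta,T]C$, it remains to show that $T^g$ normalizes $J$ for each $g\in C_\beta$.

Let $\pi\le\beta$. By Lemmas 1(a) and 3, we have $Q_\pi=[Q_\pi,\beta]\,C^\circ_{Q_\pi}(\beta)$, and the second factor lies in $Q_\beta$. Taking commutators with $T$ gives $U_\pi\le[Q_\pi,\beta]\,U_\beta$. The element $g$ normalizes both $Q_\pi$ and $[Q_\pi,\beta]$, so
$$[Q_\pi,T^g]=U_\pi^g\le[Q_\pi,\beta]\,U_\beta^g\le J .$$

Now take a generating subgroup $U_\alpha^h$ of $J$, and choose $\pi\le\alpha\cap\beta$. Lemma 3 gives $U_\alpha^h\le Q_\pi^h=Q_\pi$. Hence $[U_\alpha^h,T^g]\le J$, and $T^g$ normalizes $J$. ∎

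## 5. Root $\mathrm{SL}_2$-subgroups

For a subtorus $R$ of corank one or two, put $L_R=[C_R,T]\trianglelefteq C_R$.

**Lemma 7.** *$L_R$ is semisimple, and its rank is at most the corank of $R$.*

Here the rank is the sum of the Lie ranks of the factors, which equals the Prüfer 2-rank.

*Proof.* By Proposition 6, the $C_R$-conjugates of $T$ centralize $Q_R$. Hence so does $L_R$. Since $C_R=L_RC$, the group $C_R/Q_RL_R'$ is solvable. It is also perfect by F3, so $C_R=Q_RL_R'$. Therefore $L_R=[Q_RL_R',T]\le L_R'$. Thus $L_R$ is a perfect central extension of $C_R/Q_R$, and is semisimple by F3.

By F2, $T$ contains a maximal 2-torus of $L_R$. The subgroup $R\cap L_R$ is central in $L_R$, and hence finite. This gives the bound on the rank. ∎

Let $X$ be a quasisimple factor of $L_R$. It is normal in $C_R$, so $T$ contains a maximal 2-torus of $X$. That 2-torus is Zariski dense in a maximal algebraic torus of $X$. By F3, $T$ acts on $X$ by inner automorphisms. These must come from this algebraic torus, which therefore equals $C_X(T)$. Root $\mathrm{SL}_2$-subgroups of $L_R$ will always be taken relative to these tori.

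Let $\Sigma$ be the set of nontrivial groups $L_\alpha$. Each is isomorphic to $\mathrm{SL}_2$ or $\mathrm{PSL}_2$. The group $C$ normalizes each $L_\alpha$, and $C_\alpha=L_\alpha C$. So $\langle\Sigma\rangle$ is normal in $G$ with solvable quotient, and hence
$$G=\langle\Sigma\rangle. \tag{1}$$

**Lemma 8.** *The root $\mathrm{SL}_2$-subgroups of $L_\pi$ are exactly the groups $L_\alpha\in\Sigma$ with $\alpha\ge\pi$.*

*Proof.* The group $T$ acts on a root $\mathrm{SL}_2$-subgroup $X$ through an infinite subgroup of a one-dimensional torus. So $X$ is centralized by a unique $\alpha$. This $\alpha$ contains $\pi$, and $X=[X,T]\le L_\alpha$.

Conversely, let $\alpha\ge\pi$. The perfect connected group $L_\alpha$ lies in the derived group of $C^\circ_{L_\pi}(\alpha)$. That derived group is generated by the root $\mathrm{SL}_2$-subgroups centralized by $\alpha$. So these subgroups generate $L_\alpha$. There is at most one of them, since two would give $L_\alpha$ Prüfer rank at least two. ∎

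For $L\in\Sigma$, let $T_L=C_L(T)$, a maximal algebraic torus of $L$. Choose $n_L\in N_L(T_L)\setminus T_L$. By Lemma 8, any two distinct groups $L,M\in\Sigma$ are root $\mathrm{SL}_2$-subgroups of a common $L_\pi$. Computing there,
$$[T_L,T_M]=1,\qquad T_L\cap T_M\text{ is finite},\qquad [T_M,n_L]\le T_L. \tag{2}$$

The group $N_G(T)$ permutes $\Sigma$, and $N_G(T)/C$ is finite by F2. If $L=L_\alpha$, then $T=\alpha\,(T\cap L)$, and $n_L$ centralizes the first factor and inverts the second. Thus $n_L\in N_G(T)$, and the coset $n_LC$ determines $\alpha$. In particular, $\Sigma$ is finite.

Finally, $C$ acts on $L$ by inner automorphisms centralizing $T\cap L$. Hence $C$ centralizes $T_L$.

## 6. One prime makes the Weyl group real

By Dirichlet's theorem, choose an odd prime
$$q\equiv-1\pmod{|N_G(T)/C|}$$
larger than the characteristics of the fields of the groups in $\Sigma$, and larger than the orders of the finite intersections in (2). Let $Z_L$ be the subgroup of order $q$ in $T_L$. The $Z_L$ are distinct and commute, so they generate a finite $\mathbb F_q$-vector space $V$. The group $N_G(T)/C$ acts on $V$.

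Let $r_L\in\mathrm{GL}(V)$ be induced by $n_L$, and put $W=\langle r_L:L\in\Sigma\rangle$. By (2), $r_L$ is an involution, independent of the choice of $n_L$, with $[V,r_L]=Z_L$. Thus $r_L$ is a reflection. The map $L\mapsto r_L$ is injective and commutes with conjugation by $N_G(T)$.

**Lemma 9.** *$W$ has a faithful real representation in which every $r_L$ is a reflection.*

*Proof.* As $q$ does not divide $|W|$, the Brauer character of $V$ is the character $\chi$ of a complex representation [Se, §§15.5, 18]. This representation is faithful, and each $r_L$ has eigenvalues $-1,1,\dots,1$ in it.

For $w\in W$, the multiset of eigenvalues of $w$ on $V$ is invariant under $\lambda\mapsto\lambda^q$. By the choice of $q$, we have $\lambda^q=\lambda^{-1}$ for these eigenvalues. So $\chi$ is real-valued.

On any nontrivial irreducible constituent, some $r_L$ acts nontrivially. This $r_L$ acts trivially on all the other constituents. Hence the constituent is isomorphic to its complex conjugate. It is not symplectic, because $r_L$ has determinant $-1$ on it. By the Frobenius–Schur theorem [Se, §13.2], it is realizable over $\mathbb R$. ∎

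Fix a $W$-invariant inner product on this real representation, and let $\pm e_L$ be the unit vectors negated by $r_L$. Then $\Phi=\{\pm e_L:L\in\Sigma\}$ is a root system for $W$ in the sense of [Hu, §1.2], where no integrality is required.

Choose simple roots $e_1,\dots,e_\ell$, and write $L_i,n_i,r_i$ for the corresponding groups and elements. The $r_i$ generate $W$, and every root is $W$-conjugate to a simple root [Hu, §1.5]. So every member of $\Sigma$ is conjugate to some $L_i$ under $\langle n_1,\dots,n_\ell\rangle$. By (1),
$$G=\langle L_1,\dots,L_\ell\rangle. \tag{3}$$

For $i\ne j$, let $L_{ij}$ be a group $L_\pi$ having $L_i$ and $L_j$ as root $\mathrm{SL}_2$-subgroups. It has type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. Accordingly, it has $m_{ij}=2,3,4$ or $6$ root $\mathrm{SL}_2$-subgroups.

**Lemma 10.** *The product $r_ir_j$ has order $m_{ij}$, and $L_i,L_j$ correspond to a base of the root system of $L_{ij}$.*

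*Proof.* Let $X,Y\in\Sigma$ correspond to some base for $L_{ij}$. Every root $\mathrm{SL}_2$-subgroup $L$ of $L_{ij}$ is conjugate to $X$ or $Y$ under $\langle n_X,n_Y\rangle$. So all the corresponding vectors $e_L$ lie in the plane spanned by $e_X$ and $e_Y$. This must be the plane spanned by $e_i$ and $e_j$.

Since $e_i,e_j$ are simple roots, every element of $\Phi$ in this plane is conjugate to one of them under $\langle r_i,r_j\rangle$ [Hu, §§1.10, 1.5]. Hence the $m_{ij}$ root $\mathrm{SL}_2$-subgroups of $L_{ij}$ are exactly the conjugates of $L_i$ and $L_j$ under $\langle n_i,n_j\rangle$.

Thus the dihedral group $\langle r_i,r_j\rangle$ has exactly $m_{ij}$ reflections, which proves the first assertion. It also follows that the images of $n_i,n_j$ generate the Weyl group of $L_{ij}$. For $m\in\{2,3,4,6\}$, two reflections generate the dihedral group of order $2m$ only if their root lines meet at an angle of $180^\circ/m$. Suitable roots on these lines then form a base. ∎

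## 7. Identification

Form a diagram $\Delta$ on $\{1,\dots,\ell\}$ by joining $i$ and $j$ as in the Dynkin diagram of $L_{ij}$. By Lemma 10, its underlying Coxeter graph is that of the finite group $W$, with all $m_{ij}\in\{2,3,4,6\}$. So $\Delta$ is a Dynkin diagram of finite type [Hu, Chapter 2].

If $i$ and $j$ are not adjacent, then $L_i$ and $L_j$ commute. By (3) and simplicity, $\Delta$ is connected, and hence is a tree when multiple bonds are counted as single edges. Also $\ell\ge3$, because the groups $L_i$ and $L_{ij}$ are proper. By connectedness, the fields of all the $L_i$ are isomorphic to one algebraically closed field $k$, of characteristic not two.

Let $\hat G$ be the simply connected group of type $\Delta$ over $k$. For each edge $ij$, Lemma 10 gives a central surjection $\psi_{ij}:\hat G_{ij}\to L_{ij}$. We may choose it to carry $\hat G_i,\hat G_j$ onto $L_i,L_j$, and their diagonal tori onto $T_{L_i},T_{L_j}$.

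The restrictions to $\hat G_i\cong\mathrm{SL}_2(k)$ of two such maps differ by an automorphism preserving the diagonal torus. Such an automorphism is a product of a field automorphism, a diagonal automorphism, and possibly the inverse transpose [St, §10]. Each of these extends to an automorphism of $\hat G_{ij}$ preserving $\hat G_j$ and its diagonal torus. For the inverse transpose, the extension is the Chevalley involution. Working outward from one vertex of the tree, we may therefore adjust the $\psi_{ij}$ so that they agree on every $\hat G_i$.

For nonadjacent $i,j$, the resulting maps on $\hat G_i$ and $\hat G_j$ extend to $\hat G_{ij}=\hat G_i\times\hat G_j$, because $[L_i,L_j]=1$. The Curtis–Tits theorem now gives a homomorphism $\hat G\to G$, which is surjective by (3). As $\hat G$ is quasisimple and $G$ is simple, $G\cong\hat G/Z(\hat G)$.

Together with Proposition 2, this proves the Generic Trichotomy Theorem. ∎

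## 8. The High Prüfer Rank Theorem

As in [Bu2], two separate published results exclude a proper 2-generated core. Neither was used above, and we do not reprove them.

* **[BBN, Strong Embedding Theorem].** Let $G$ be a simple $K^*$-group of finite Morley rank and odd type, with Prüfer 2-rank at least two. Suppose a Sylow 2-subgroup $S$ has a normal elementary abelian subgroup of rank at least three. If $M=\Gamma_{S,2}(G)$ is proper, then $G$ is minimal connected simple and $M$ is strongly embedded.
* **[BCJ, Theorem 1].** A minimal connected simple group of finite Morley rank and odd type with a proper definable strongly embedded subgroup has Prüfer 2-rank one.

**Corollary.** *A simple $K^*$-group of finite Morley rank with Prüfer 2-rank at least three is algebraic.*

*Proof.* There are no simple groups of mixed type [ABC], so the group has odd type. The subgroup $\{t\in T:t^2=1\}$ is normal in $S$ and has rank at least three. By the two results just quoted, the 2-generated core is not proper. The Generic Trichotomy Theorem applies. ∎
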